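\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\cat}{\mathscr C}\newcommand{\OO}{\mathcal O}
\newcommand{\Ub}{\overline U_q^H(\g)}\newcommand{\ee}{\mathsf e}
\newcommand{\up}{{\uparrow}}\newcommand{\alc}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\im}{im}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Projective modules over unrolled quantum groups]{Projective modules over unrolled quantum groups at all roots of unity}
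\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the indecomposable projective weight modules over the unrolled quantum group of any semisimple Lie algebra, and all morphisms between them. The weights are arbitrary complex weights, and the root of unity may have even order or order below the Coxeter number. The answer depends only on an affine reflection group and one of its facets. The characters are given by periodic Kazhdan--Lusztig polynomials.
\end{abstract}
\maketitle

\section{Introduction}

The unrolled quantum group $\Ub$ is obtained from the quantum group at a root of unity by killing powers of the root vectors and adjoining logarithms $H_i$ of the generators $K_i$. Its category $\cat$ of finite dimensional weight modules is not semisimple, and has a simple object $L(\lambda)$ for every complex weight $\lambda$. The projective objects of $\cat$ are basic ingredients of non-semisimple TQFTs such as those of \cite{BCGP}. For $\mathfrak{sl}(2)$, Costantino, Geer and Patureau-Mirand classified the indecomposable projective modules and computed the algebra of morphisms between them \cite[Proposition 6.2, Theorem 7.2]{CGP}.

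In higher rank, Rupert proved self-duality of the projective covers, and BGG reciprocity even when the $H_i$ are not diagonalizable \cite{R1,R2}. Vay proved a linkage principle and found the characters of the simple modules which are atypical for a single root \cite{V}. For integral weights, and $q$ of odd order greater than the Coxeter number, the projective modules and their morphisms are described by Andersen, Jantzen and Soergel \cite{AJS} together with Lusztig's character formula \cite{KL,KT,F2}. For integral weights, further orders of $q$ are reached by the Kazhdan--Lusztig equivalence and by equivalences for related categories \cite{CF,GL,Lo}. We claim no novelty for the characters in the cases covered by those works.

This paper solves both problems of \cite{CGP} for every $\g$, every complex weight and every root of unity at which the algebra is defined. A weight $\lambda$ determines an affine reflection group $W_\lambda$ and a graph on the orbit $\Omega=W_\lambda\lambda$. We prove the following.
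\begin{enumerate}
\item The projective covers $P(\mu)$ for $\mu\in\Omega$, and the algebra of morphisms between them, are given by an explicit finite construction on this graph (Theorem \ref{T:main}). The same construction describes the modules on which the $H_i$ are not diagonalizable.
\item The summand of $\cat$ attached to $\Omega$ depends only on $W_\lambda$, its positive directions and the facet containing $\lambda$ (Corollary \ref{C:indep}).
\item The multiplicity of a Verma module in $P(\lambda)$ is the value at $1$ of a periodic Kazhdan--Lusztig polynomial of $W_\lambda$ (Theorem \ref{T:char}). This determines the characters of all projective and all simple modules.
\end{enumerate}
The proof of (3) takes Lusztig's formula at large odd order as an input. The proofs of (1) and (2) do not use it.

We pass through Gaitsgory's mixed quantum group \cite{G}, whose category $\OO$ was studied by Situ \cite{Si} and Losev \cite{Lo}. Two ideas come from \cite{Lo}: deforming both the weights and $q$, and applying Sevostyanov's Whittaker coinvariants \cite{Se} to modules with a Verma flag. Losev treats odd orders and integral weights, and states the expectation that his results extend to even orders and non-integral weights. The comparison of deformed projective modules with Braden--MacPherson sheaves \cite{BM} follows Fiebig's work on Kac--Moody algebras \cite{F1}; see \cite{La} for the periodic graph. Our gluing data are a variant of the combinatorial category of \cite{AJS}, which was related to moment graphs in \cite{F2}.

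Two steps free these ideas from restrictions on $q$ and $\lambda$. The first is a non-vanishing theorem for singular vectors, proved with the quantum Frobenius map (Section \ref{S:Wh}). The second is a descent from the mixed form to $\Ub$ which uses neither regular weights nor translation functors (Section \ref{S:alg}).

\section{Quantizations of $\g$ and their weight modules}

Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\h$, positive roots $\Phi^+$, simple roots $\alpha_1,\dots,\alpha_n$ and root lattice $Q$. Let $\rho$ be the half sum of the positive roots and $\le$ the dominance order on $\h^*$. We write $(\beta,\beta)=2d_\beta$, with $d_\beta=1$ for the short roots of each simple factor.

Let $q$ be a root of unity and $r$ the order of $q^2$. We assume that $r>d_\beta$ for all $\beta$; the other cases are discussed in Section \ref{S:small}. Put $r_\beta=r/\gcd(r,d_\beta)$, and write $d_i,r_i$ when $\beta=\alpha_i$. Fix a logarithm of $q$, and define $\ell>0$ by $\{z\in\C:q^{2z}=1\}=\ell\Z$. For example, $\ell=r$ for $q=e^{\pi\sqrt{-1}/r}$.

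\subsection{The mixed form and the unrolled quantum group}
Let $\mathcal A$ be the local ring of $\C[v]$ at $v=q$. We use the conventions of \cite{J1} for the Drinfeld--Jimbo algebra over $\C(v)$. Let $U^+$ be its $\mathcal A$-subalgebra generated by the divided powers $E_i^{(k)}$, and $U^-$ the one generated by the $F_i$. The \emph{mixed form} is the subalgebra $U=U^-\otimes\mathcal A[K_i^{\pm1}]\otimes U^+$. A subscript $q$ denotes specialization at $v=q$. We need the following known facts.
\begin{enumerate}
\item[(U1)] The ordered monomials in the $E_\beta^{(k)}$ form a basis of $U^+$, and those in the $F_\beta$ form a basis of $U^-$. The Drinfeld pairing is diagonal in these bases, with unit entries. Thus $U^-$ is the graded dual of $U^+$ (\cite[Ch.~8]{J1}, \cite[\S2]{LTV}).
\item[(U2)] $U_q^-$ has no zero divisors \cite[1.8]{DK}.
\item[(U3)] Let $\mathfrak n$, with Chevalley generators $e_i$, be the positive nilpotent subalgebra of the semisimple Lie algebra with roots $r_\beta\beta$. After the product of $U(\mathfrak n)$ is twisted by a bicharacter with values $\pm1$, there is a surjective algebra map $\Fr:U_q^+\to U(\mathfrak n)$. It sends $E_i^{(kr_i)}$ to $\pm e_i^k/k!$ and kills the other divided powers of $E_i$ \cite[35.1.7, 33.2]{L2}.
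\item[(U4)] $U_q^+$ is a free graded left module over the subalgebra $u^+$ generated by the $E_i$ \cite[35.4.2]{L2}.
\end{enumerate}
The algebra $u^+$ is spanned by the monomials with exponents less than $r_\beta$. Its orthogonal $\mathcal I\subset U_q^-$ is the ideal generated by the $F_\beta^{r_\beta}$. Put $u^-=U_q^-/\mathcal I$.

Let $\overline U_q=u^-\otimes\C[K_i^{\pm1}]\otimes u^+$ be the De Concini--Kac algebra modulo $E_\beta^{r_\beta}=F_\beta^{r_\beta}=0$. The Hopf algebra $\Ub$ is obtained by adjoining primitive elements $H_i$. They commute with each other and with the $K_j$, and satisfy $[H_i,E_j]=a_{ij}E_j$ and $[H_i,F_j]=-a_{ij}F_j$. Let $\widetilde\cat$ be the category of finite dimensional $\Ub$-modules on which $K_i=q^{d_iH_i}$. Let $\cat$ be the full subcategory on which the $H_i$ are diagonalizable.

\subsection{The integral affine Weyl group}
Let $A=\C[[h_1,\dots,h_n,\hbar]]$, with maximal ideal $\m$ and fraction field $\K$, and let $S=A/\hbar A$. For $\beta=\sum c_i\alpha_i$ put $h_\beta=\sum c_ih_i$. We make $A$ an $\mathcal A$-algebra by setting $v^z=q^ze^{\hbar z}$.

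For $\beta\in\Phi^+$ and $k\in\ell\Z$, let $s_{\beta,k}$ be the reflection of $\h^*$ in the hyperplane $(\,\cdot\,,\beta)=k$. It is \emph{integral} for $\lambda$ if $(\lambda,\beta)-k\in d_\beta\Z$, that is, if it preserves $\lambda+Q$. Let $W_\lambda$ be the group generated by the integral reflections. The roots which occur form a root system $\Phi_\lambda$, with real span $\h_\lambda$. The group $W_\lambda$ acts on $\h_\lambda$ as an affine Weyl group, and its reflections are exactly the integral ones. The \emph{positive side} of a hyperplane is $(\,\cdot\,,\beta)>k$. The \emph{facet} of $\mu\in W_\lambda\lambda$ is the facet containing the orthogonal projection of $\mu$, which lies in $\h_\lambda$.

We draw an \emph{edge} $\ee:\nu\to\mu$ whenever $\mu=s_{\beta,k}\nu$ and $\mu-\nu\in\Z_{>0}\beta$. We call it a $\beta$-edge and give it the \emph{label}
$$a_\ee=h_\beta+k\hbar .$$
The connected component of $\lambda$ is $\Omega=W_\lambda\lambda$. Distinct edges at one vertex have non-proportional labels. The edges generate a partial order $\preceq$, and $\nu\preceq\mu$ implies $\nu\le\mu$.

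If there is an edge $\mu\to\mu+m\beta$ with $0<m<r_\beta$, we call the pair $[\mu,\beta]$ an \emph{arrow} and put $\beta\up\mu=\mu+m\beta$. This happens exactly when $\beta\in\Phi_\mu$ and $\mu$ lies on no hyperplane of direction $\beta$. Then $\beta\up\mu$ is the reflection of $\mu$ in the first such hyperplane above it. In this case $\mu=\beta\up(\mu-(r_\beta-m)\beta)$, and the $\beta$-edges ending at $\beta\up\mu$ start at the points $\mu-jr_\beta\beta\preceq\mu$, for $j\ge0$.

\subsection{Deformed weight modules}
Let $\OO$ be the category of $\h^*$-graded $A$-modules $X=\bigoplus X_\mu$ with a graded $A$-linear action of $U$ such that $K_i$ acts on $X_\mu$ by $v^{(\mu-\rho,\alpha_i)}e^{h_i}$. Define $\cat_S$ in the same way from $S$ and $\overline U_q$. Throughout, \emph{degree means weight plus $\rho$}. The finite dimensional objects of $\cat_S$ form $\widetilde\cat$, with $h_i$ acting as a fixed multiple of the nilpotent part of $H_i$. Those killed by all $h_i$ form $\cat$.

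Let $M(\mu)\in\OO$ be the Verma module with top degree $\mu$. Let $M^\vee(\mu)$ be the coinduced module, whose underlying space is the graded dual of $U^+$ over $A$. Their analogues in $\cat_S$ are $Z_S(\mu)$ and $Z_S^\vee(\mu)$. Other subscripts denote base change. In $\cat$ we write $Z(\mu)$ and $Z^\vee(\mu)$. The simple module $L(\mu)$ is the image of $Z(\mu)\to Z^\vee(\mu)$, and $P(\mu)$ is its projective cover.

The Shapovalov determinant formulas say that $M(\mu)\subset M^\vee(\mu)$ and $Z_S(\mu)\subset Z_S^\vee(\mu)$, with the following determinants up to units.
\begin{enumerate}
\item[(D1)] In degree $\kappa$, the first inclusion has determinant $\prod_{\ee:\nu\to\mu}a_\ee^{\operatorname{rk}M(\nu)_\kappa}$.
\item[(D2)] In degree $\kappa$, the second has determinant $\prod h_\beta^{\xi_\kappa}$. The product is over the arrows $[\nu,\beta]$ with $\beta\up\nu=\mu$, and $\xi_\kappa$ is the coefficient of $e^\kappa$ in
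$$\xi[\nu,\beta]=e^\nu\,\frac{1-e^{-(r_\beta-m)\beta}}{1-e^{-\beta}}\prod_{\alpha\in\Phi^+\setminus\{\beta\}}\frac{1-e^{-r_\alpha\alpha}}{1-e^{-\alpha}},\qquad m\beta=\mu-\nu .$$
\end{enumerate}
For (D1), take \cite[1.9]{DK} and divide by the factorials in the basis of $U^+$. The remaining factors are $v^{2(\mu,\beta)-2md_\beta}e^{2h_\beta}-1$ for $m\ge1$. Such a factor is a unit unless $k=(\mu,\beta)-md_\beta$ lies in $\ell\Z$, and then it is a unit times $h_\beta+k\hbar$. Formula (D2) is obtained in the same way from \cite[\S\S7--8]{HY}.

We now recall some standard properties of deformed highest weight categories (see \cite[\S\S2--4]{AJS} and \cite{Si}). We state them for $\OO$; they hold equally in $\cat_S$. Put $X_{[\mu]}=(X/\sum F_iX)_\mu$. For any $A$-module $C$,
\begin{equation}\label{E:coind}
\Hom(X,M^\vee(\mu)\otimes C)=\Hom_A(X_{[\mu]},C).
\end{equation}
This gives natural maps $\iota_\mu:X\to M^\vee(\mu)\otimes X_{[\mu]}$.

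A \emph{flag} is a finite filtration by Verma modules. Suppose that $X$ has a flag. Then $X_{[\mu]}$ is free, and its rank is the multiplicity $(X:M(\mu))$. The flag can be ordered so that higher Verma modules occur in submodules. Let $X_{\ge\mu}$ be the submodule generated by the degrees $\ge\mu$. Then $\iota_\nu$ kills $X_{\ge\mu}$ unless $\nu\ge\mu$, and $\iota_\mu$ maps it onto $M(\mu)\otimes X_{[\mu]}$. Hence $\iota=\bigoplus\iota_\mu$ is injective, and is bijective over $\K$.

For $\lambda\le\gamma$, consider the subcategory of modules with degrees $\le\gamma$. On it the functor $X\mapsto X_\lambda$ is represented by a module $Y_\gamma(\lambda)$, induced from a truncation of $U^+$. Since $A$ is complete and local, $Y_\gamma(\lambda)$ has a summand $P^{\rm mix}_\gamma(\lambda)$ which is the projective cover there of the simple module with top degree $\lambda$. This summand has a flag in which $M(\lambda)$ occurs once and all other top degrees are $>\lambda$.

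In $\cat_S$ no truncation is needed. We obtain projective covers $P_S(\lambda)$, whose flags involve only $Z_S(\mu)$ with
\begin{equation}\label{E:box}
\lambda\le\mu\le\lambda+\textstyle\sum_{\beta\in\Phi^+}(r_\beta-1)\beta .
\end{equation}
They reduce to the $P(\lambda)$ modulo $\m$, and so do the morphism spaces between them. By \eqref{E:coind} we have the reciprocity $(P(\lambda):Z(\mu))=[Z(\mu):L(\lambda)]$.

\section{The Whittaker functional}\label{S:Wh}

We work with modules whose degrees lie in a fixed class $\lambda+Q$. For $\eta=\sum\eta_i\alpha_i\ge0$, let $E^{(\eta)}=E_1^{(\eta_1)}\cdots E_n^{(\eta_n)}$. For $y\in U^-_{-\eta}$, let $\psi(y)$ be the pairing of $y$ with $E^{(\eta)}$. The coproduct formula for the $E_i^{(k)}$ gives an integral bilinear form $b$ on $Q$ such that
$$\psi(yy')=v^{b(\eta,\eta')}\psi(y)\psi(y'),\qquad y\in U^-_{-\eta},\ y'\in U^-_{-\eta'} .$$
For $X\in\OO$, let $\V X$ be the quotient of $X$ by the $A$-span of the elements
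$$yw-v^{b(\eta,\lambda-\nu)}\psi(y)w,\qquad y\in U^-_{-\eta},\ w\in X_\nu .$$
Let $m_\mu$ be the generator of $M(\mu)$. The functional $\chi(ym_\mu)=v^{b(\eta,\lambda-\mu)}\psi(y)$ identifies $\V M(\mu)$ with $A$, and $\V(M(\mu)\otimes C)$ with $C$.

Short exact sequences of modules with flags split over $U^-$, so $\V$ is exact on them. If $X$ has a flag, then $\V X$ is free of finite rank, and $\iota$ embeds it in $\bigoplus_\mu\K\otimes X_{[\mu]}$. We denote its projection to the $\mu$-th summand by $X^\mu$.

A homogeneous vector is \emph{singular} if it is killed by all $E_i^{(k)}$ with $k\ge1$.

\begin{prop}\label{P:key}
Let $C$ be any $A$-module. Then $\chi$ does not vanish on any nonzero singular vector of $M(\mu)\otimes C$. Consequently, a morphism $f:X\to M(\mu)\otimes C$ with $\V f=0$ is zero.
\end{prop}
\begin{proof}
The second claim follows from the first, since a nonzero image contains a nonzero singular vector.

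The functional $\chi$ and the operators $E_i^{(k)}$ define a map
$$M(\mu)_\nu\to A\oplus\bigoplus_{i,\,k\ge1}M(\mu)_{\nu+k\alpha_i}$$
between free modules of finite rank. If it is injective modulo $\m$, it is split injective, and so stays injective after tensoring with $C$. We may therefore assume $C=\C$.

Identify $M(\mu)$ with the graded dual of $U^+$ by (U1). By \cite[6.15, 6.17]{J1}, $E_i$ acts up to a unit as $K_iD'-cD''$. Here $c$ is a unit, and $D',D''$ are the transposes of the two multiplications by $E_i$. The two terms commute up to $v^{\pm2d_i}$, so the quantum binomial formula gives
\begin{equation}\label{E:ad}
(E_i^{(k)}f)(x)=\sum_{s+t=k}c_{s,t}\,f(E_i^{(s)}xE_i^{(t)}),
\end{equation}
where the $c_{s,t}$ are units independent of $x$. Now specialize to $\C$. By \eqref{E:ad}, the space $\mathcal Z\subset M_\C(\mu)$ of forms which factor through $\Fr$ is stable under $U_q^+$.

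Suppose that $\theta\ne0$ is singular and $\chi(\theta)=0$. Then $N=U_q^-\theta$ is a submodule killed by $\chi$. By (U2), $N$ is free of rank one over $U_q^-$. Hence the part of $M_\C(\mu)/N$ of height at most $k$ has dimension $O(k^{|\Phi^+|-1})$. The corresponding dimension for $\mathcal Z$ grows like $k^{|\Phi^+|}$. So $N\cap\mathcal Z\neq0$, and a nonzero vector $f$ of maximal degree in this intersection is singular.

View $f$ as a linear form on $U(\mathfrak n)$, supported in one degree $\sum k_ir_i\alpha_i$. Take $k=r_i$ in \eqref{E:ad}. Only the two extreme terms survive, so there are $t_i\in\C^*$ with
\begin{equation}\label{E:trace}
f(e_ix)=t_i\,f(xe_i)\qquad\text{for all }x\in U(\mathfrak n).
\end{equation}
Removing the twist in (U3) only changes the signs of the $t_i$, so we may use the usual product. The condition $\chi(f)=0$ says that $f(e_1^{k_1}\cdots e_n^{k_n})=0$.

Let $\mathsf B=\mathsf{TN}$ be the Borel subgroup of the adjoint group with $\operatorname{Lie}\mathsf N=\mathfrak n$. Let $t\in\mathsf T$ act on $e_i$ by $t_i$. Regard $f$ as a polynomial function on $\mathsf N$. Then \eqref{E:trace} reads $f(ux)=f(x\,tut^{-1})$ for $u,x\in\mathsf N$. So the function $xt\mapsto f(x)$ on $\mathsf Nt$ is semi-invariant under conjugation by $\mathsf B$. It vanishes at
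$$g=\exp(e_1)\cdots\exp(e_n)\,t\ \in\ \mathsf B^-s_1\cdots s_n\mathsf B^- .$$
Every element of the Bruhat cell of a Coxeter element is regular, that is, has a centralizer of dimension $n$ (\cite[8.8--8.9]{St}; see also \cite{HL}). The $\mathsf B$-class of $g$ thus has dimension at least $\dim\mathsf N$, and is dense in $\mathsf Nt$. Hence $f=0$, a contradiction.
\end{proof}

\section{Projective modules over the mixed form}

We recall the Braden--MacPherson sheaf $B=B(\lambda)$ on the graph $\Omega$. It consists of free $A$-modules $B^\mu$ and, for each edge $\ee:\nu\to\mu$, a map $\pi_\ee:B^\mu\to B^\nu/a_\ee B^\nu$. A \emph{section} over a set of vertices is a family $s_\mu\in B^\mu$ such that $\pi_\ee(s_\mu)$ is the class of $s_\nu$ for every edge $\ee:\nu\to\mu$ within that set.

The sheaf is built recursively. Put $B^\lambda=A$, and $B^\mu=0$ unless $\mu\succeq\lambda$. For $\mu\succ\lambda$, let
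$$B^{\partial\mu}\subset\bigoplus_{\ee:\nu\to\mu}B^\nu/a_\ee B^\nu$$
be the image of the sections over $\{\nu\prec\mu\}$. Take $(\pi_\ee):B^\mu\to B^{\partial\mu}$ to be a minimal free cover, and let $B_\mu$ be its kernel. Put $B_\lambda=A$. By construction, a section over a lower set extends to any larger lower set.

\begin{lemma}\label{L:ext}
Let $X\in\OO$ have a flag in which $M(\mu)$ does not occur, and let
$$\partial:\V X\to\bigoplus_{\ee:\nu\to\mu}X^\nu/a_\ee X^\nu$$
be the natural map. Then $\V$ identifies $\Hom(X,M(\mu)\otimes\K/A)$ with the set of $A$-linear maps $\V X\to\K/A$ which vanish on $\ker\partial$.
\end{lemma}
\begin{proof}
Injectivity is Proposition \ref{P:key}. Let $\p$ be a prime of height one, $R=A_\p$, and $k$ the residue field of $R$. We first prove the lemma with $\K/R$ in place of $\K/A$.

The kernel of $M(\mu)\otimes\K/R\to M^\vee(\mu)\otimes\K/R$ is $T=M_R^\vee(\mu)/M_R(\mu)$. Since $X_{[\mu]}=0$, every morphism from $X$ lands in $T$, by \eqref{E:coind}. If $\p$ contains no label of an edge ending at $\mu$, then $T=0$ by (D1). Also $(\im\partial)_\p=0$, so the claim holds.

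Otherwise $\p=(a_\ee)$ for a unique edge $\ee:\nu\to\mu$. No edge ending at $\nu$ has its label in $\p$. Hence $M_R(\nu)=M_R^\vee(\nu)$, and $M_k(\nu)$ is simple. By (D1), the graded pieces of $T$ have the same lengths as those of $M_k(\nu)$. So the top piece of $T$ generates a copy of $M_k(\nu)$, which is all of $T$. By Proposition \ref{P:key}, $\V$ sends the inclusion of $T$ to an isomorphism $k\to a_\ee^{-1}R/R$.

By \eqref{E:coind}, every morphism $X\to M_k(\nu)$ lifts to $M_R(\nu)$. A morphism $X\to M_\K(\nu)$ is the same as a linear form on $\K\otimes X_{[\nu]}$. By Proposition \ref{P:key} with $C=\K/R$, it lands in $M_R(\nu)$ exactly when this form maps $X^\nu$ into $R$. The maps $\V X\to\K/R$ which arise are therefore all those that factor through $X^\nu_\p/a_\ee X^\nu_\p=(\im\partial)_\p$. This proves the local claim.

Since $A$ is normal, there is an exact sequence
$$0\to\K/A\to\bigoplus_\p\K/A_\p\to C\to0 .$$
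It follows that $\V f$ vanishes on $\ker\partial$ for every morphism $f$. Conversely, let $\phi:\V X\to\K/A$ vanish on $\ker\partial$. Almost all of its local components are zero, and together they come from a morphism $f:X\to M(\mu)\otimes\bigoplus_\p\K/A_\p$. The induced morphism to $M(\mu)\otimes C$ is killed by $\V$, so it is zero by Proposition \ref{P:key}. Thus $f$ lands in $M(\mu)\otimes\K/A$, and $\V f=\phi$.
\end{proof}

\begin{theo}\label{T:BMP}
Let $Y=P^{\rm mix}_\gamma(\lambda)$ and $B=B(\lambda)$, extended by zero outside $\Omega$. For $\mu\le\gamma$ there are isomorphisms $Y^\mu\cong B^\mu$ which identify $Y_{[\mu]}$ with $B_\mu$, and $\V Y$ with the sections of $B$ over $\{\mu\le\gamma\}$. In particular, every $B_\mu$ is free.
\end{theo}
\begin{proof}
List the $\mu$ with $\lambda\le\mu\le\gamma$ as $\mu_0=\lambda,\mu_1,\dots$, compatibly with $\le$. Let $Y_j$ be the quotient of $Y$ by the submodule generated by the degrees $\mu_i$ with $i>j$. It is projective among the modules with degrees $\le\gamma$ which vanish in those degrees. We show by induction that $\V Y_j$ is the module of sections over $\mu_0,\dots,\mu_j$. This is clear for $Y_0=M(\lambda)$.

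Put $\mu=\mu_j$, $X=Y_{j-1}$ and $V=Y_{[\mu]}$. There is an exact sequence
$$0\to M(\mu)\otimes V\to Y_j\to X\to0 .$$
The module $\mathcal H=\Hom(Y_j,M(\mu))=\Hom(Y,M(\mu))$ is a direct summand of $M(\mu)_\lambda$. So it is free, and $\mathcal H/\m\mathcal H=\Hom(Y_j,M_\C(\mu))$. By Proposition \ref{P:key}, the map $\mathcal H\to(\V Y_j)^*$ is injective modulo $\m$. Its transpose $\V Y_j\to\mathcal H^*$ is therefore onto. Over $\K$ this transpose is the projection to $\K\otimes V$. Hence $\Lambda=Y^\mu=\mathcal H^*$ is free.

Moreover $V\subset\m\Lambda$. Otherwise some element of $\mathcal H$ would be surjective, whereas the only simple quotient of $Y$ has top degree $\lambda$.

Let $\delta:\V X=\V Y_j/V\to\Lambda/V$ be the induced surjection. Then
\begin{equation}\label{E:fibre}
\V Y_j=\{(s,x)\in\V X\times\Lambda:\ \delta(s)=x+V\}.
\end{equation}
By projectivity, each morphism $X\to M(\mu)\otimes\K/A$ lifts to a morphism $Y_j\to M_\K(\mu)$ which maps $M(\mu)\otimes V$ into $M(\mu)$. Such lifts correspond to the forms $\zeta\in V^*$, and the resulting maps $\V X\to\K/A$ are the $\zeta\circ\delta$. Their common kernel is $\ker\delta$.

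By Lemma \ref{L:ext}, this common kernel is also $\ker\partial$. Indeed the $X^\nu=B^\nu$ are free, so $\im\partial$ embeds in a sum of modules $A/a_\ee A$, each of which embeds in $\K/A$. Thus $\Lambda/V\cong\im\partial$, which equals $B^{\partial\mu}$ by induction (it is zero unless $\mu\succ\lambda$). So $\Lambda\to B^{\partial\mu}$ is a minimal free cover with kernel $V$, and \eqref{E:fibre} is the next module of sections.
\end{proof}

\section{The algebra of projective modules}\label{S:alg}

\subsection{Gluing data}
Let $S_\beta$ be the localization of $S$ at the prime $(h_\beta)$, and let $k_\beta$ be its residue field.

\begin{lemma}\label{L:sub}
If $[\mu,\beta]$ is an arrow, then $Z^\vee_{S_\beta}(\beta\up\mu)/Z_{S_\beta}(\beta\up\mu)$ is isomorphic to the simple submodule $L_{k_\beta}(\mu)$ of $Z^\vee_{k_\beta}(\mu)$.
\end{lemma}
\begin{proof}
Write $\mu=\beta\up\nu$. The character of $Z(\mu)$, written in terms of degrees, is $\xi[\mu,\beta]+\xi[\nu,\beta]$. By (D2), the cokernel of $Z_{k_\beta}(\mu)\to Z^\vee_{k_\beta}(\mu)$ has character at most $\xi[\nu,\beta]$. So its image $L_{k_\beta}(\mu)$ has character at least $\xi[\mu,\beta]$.

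Again by (D2), the graded pieces of the quotient in the statement have lengths $\xi[\mu,\beta]$. Its top degree is $\mu$, so it has $L_{k_\beta}(\mu)$ as a composition factor. There is no room for any other.
\end{proof}

For each arrow we can thus choose a morphism $\tau:Z^\vee_{S_\beta}(\beta\up\mu)\to Z^\vee_{k_\beta}(\mu)$ with kernel $Z_{S_\beta}(\beta\up\mu)$. It is unique up to $k_\beta^*$, and will be normalized in the proof of Theorem \ref{T:main}.

\begin{defi}
A \emph{gluing datum} $\mathcal G$ consists of free $S$-modules $\mathcal G_\mu$ of finite rank, almost all zero, and an $S$-linear map
$$\epsilon_{\mu,\beta}:\mathcal G_\mu\to\mathcal G_{\beta\up\mu}\otimes_Sk_\beta$$
for each arrow. A morphism is a family of $S$-linear maps $f_\mu$ with $f_{\beta\up\mu}\,\epsilon_{\mu,\beta}=\epsilon_{\mu,\beta}\,f_\mu$. The restriction $\mathcal G|_\Theta$ is obtained by replacing $\mathcal G_\mu$ by zero for $\mu\notin\Theta$.
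\end{defi}
Since $S$ is complete and local, the Krull--Schmidt theorem holds for gluing data.

Let $X\in\cat_S$ have a flag. By \eqref{E:coind} there is a unique map $\epsilon_{\mu,\beta}:X_{[\mu]}\to X_{[\beta\up\mu]}\otimes k_\beta$ such that
\begin{equation}\label{E:eps}
(\tau\otimes1)\circ\iota_{\beta\up\mu}=(1\otimes\epsilon_{\mu,\beta})\circ\iota_\mu .
\end{equation}
This defines a gluing datum $\G X=(X_{[\mu]},\epsilon_{\mu,\beta})$, functorially in $X$.

\begin{prop}\label{P:ff}
The functor $\G$ is fully faithful on modules with a flag.
\end{prop}
\begin{proof}
It is faithful because $\iota$ is injective. To show that it is full, it suffices to recover $\iota(X)$ inside $\bigoplus Z_S^\vee(\mu)\otimes X_{[\mu]}$ by conditions which morphisms of gluing data preserve. Since $X$ is free over the normal domain $S$, we may work over $R=S_\p$ for a prime $\p$ of height one. We claim that $\iota(X_\p)$ consists of the families $w=(w_\mu)$ such that
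$$(\tau\otimes1)(w_{\beta\up\mu})=(1\otimes\epsilon_{\mu,\beta})(w_\mu)\qquad\text{for all arrows $[\mu,\beta]$ with }h_\beta\in\p .$$

These equations hold on $\iota(X_\p)$ by \eqref{E:eps}. Conversely, let $w\neq0$ satisfy them. Choose a total order refining $\le$ on the top degrees in the flag, and let $\nu$ be the first with $w_\nu\ne0$. Then $w_\nu\in Z_R(\nu)\otimes X_{[\nu]}$. If $\nu=\beta\up\mu$ with $h_\beta\in\p$, this follows from $w_\mu=0$. Otherwise $Z_R(\nu)=Z_R^\vee(\nu)$ by (D2). Subtracting the image of an element of $(X_{\ge\nu})_\p$ kills $w_\nu$ and leaves the earlier components zero. The claim follows by induction.
\end{proof}

\subsection{The projective covers and their morphisms}
We now extract gluing maps from the sheaf $B=B(\lambda)$, using only the graph. Put $\mathcal B(\lambda)_\mu=B_\mu/\hbar B_\mu$. Let $[\mu,\beta]$ be an arrow, with edge $\ee:\mu\to\mu^+=\beta\up\mu$. Let $\q=(h_\beta,\hbar)\subset A$; its residue field is $k_\beta$.

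Given $g\in B_\mu$, choose a section $s$ over $\{\nu\preceq\mu^+\}$ with $s_\mu=g$ and $s_\nu=0$ for $\nu\prec\mu$. Among the edges ending at $\mu^+$, only the $\beta$-edges have labels in $\q$. All of these except $\ee$ start where $s$ vanishes. Hence $a_\ee s_{\mu^+}\in(B_{\mu^+})_\q$, and we put
\begin{equation}\label{E:comb}
\epsilon_{\mu,\beta}(g)=\text{the class of }a_\ee s_{\mu^+}\text{ in }B_{\mu^+}\otimes_Ak_\beta .
\end{equation}
If $g=0$, then $s_{\mu^+}$ itself lies in $(B_{\mu^+})_\q$, and the class is zero. So \eqref{E:comb} does not depend on $s$. Thus $\mathcal B(\lambda)|_\Theta$ is a gluing datum for every finite $\Theta\subset\Omega$.

\begin{theo}\label{T:main}
Let $\lambda\in\h^*$ and $\Omega=W_\lambda\lambda$.
\begin{enumerate}
\item The Verma modules in a flag of $P_S(\lambda)$ have top degrees in $\Omega$. Let $\Theta\subset\Omega$ be a finite set containing these degrees, for example the set given by \eqref{E:box}. Then $\G P_S(\lambda)$ is isomorphic to the unique indecomposable summand $\mathcal P(\lambda)$ of $\mathcal B(\lambda)|_\Theta$ which is nonzero at $\lambda$.
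\item Let $\mathbb A_\Omega=\bigoplus_{\mu,\nu\in\Omega}\Hom(\mathcal P(\mu),\mathcal P(\nu))$. There is an isomorphism of algebras
$$\bigoplus_{\mu,\nu\in\Omega}\Hom_\cat(P(\mu),P(\nu))\cong\mathbb A_\Omega\otimes_S\C .$$
\item We have $\cat=\bigoplus_\Omega\cat_\Omega$ and $\widetilde\cat=\bigoplus_\Omega\widetilde\cat_\Omega$. The summands are equivalent to the categories of finite dimensional right modules over $\mathbb A_\Omega\otimes_S\C$ and over $\mathbb A_\Omega$, respectively.
\end{enumerate}
\end{theo}
\begin{proof}
\emph{Descent to $\cat_S$.} For $X\in\OO$, let $\overline X$ be the quotient of $X/\hbar X$ by $\mathcal I\cdot(X/\hbar X)$. The transposes of the multiplications by $E_i$ preserve $\mathcal I$. So $[E_i,\mathcal I]\subset\mathcal I\,\C[K_i^{\pm1}]$, and $\overline X\in\cat_S$. This functor sends $M(\mu)$ to $Z_S(\mu)$ and is exact on modules with flags. Also $\overline X_{[\mu]}=X_{[\mu]}/\hbar X_{[\mu]}$. Restriction of linear forms from $U^+$ to $u^+$ gives a surjection $M^\vee(\mu)\to Z_S^\vee(\mu)$, compatible with the maps $\iota_\mu$.

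The module $\overline{Y_\gamma(\lambda)}$ is induced from a truncation of $U_q^+$. By (U4), it is a direct sum of modules induced from truncations of $u^+$. Each of these represents a functor $X\mapsto X_\nu$ on the objects of $\cat_S$ with degrees $\le\gamma$. Hence, for $Y=P_\gamma^{\rm mix}(\lambda)$, the module $\overline Y$ is projective among those objects. It surjects onto $Z_S(\lambda)$. So for large $\gamma$ it has $P_S(\lambda)$ as a direct summand. The first assertion of (1) now follows from Theorem \ref{T:BMP}.

\emph{Normalization of $\tau$.} Keep the notation of \eqref{E:comb}, and put $R=A_\q$. By (D1), the inclusion $M_R(\mu^+)\subset M_R^\vee(\mu^+)$ is an equality in degrees $>\mu$. In degree $\mu$ its determinant is $a_\ee$, up to a unit. Since $a_\ee\notin\q^2R$, its matrix is equivalent to $\operatorname{diag}(1,\dots,1,a_\ee)$. So there is a basis vector $\theta$ of $M_R(\mu^+)_\mu$ such that
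$$M_R^\vee(\mu^+)_\mu=M_R(\mu^+)_\mu+R\,a_\ee^{-1}\theta .$$
For $k\ge1$ we have $E_i^{(k)}\theta\in a_\ee M_R(\mu^+)$, so $\theta$ is a nonzero singular vector modulo $\q$. By Proposition \ref{P:key}, $\chi(\theta)$ is a unit. We rescale so that $\chi(\theta)=1$.

The image of $a_\ee^{-1}\theta$ generates $Z^\vee_{S_\beta}(\mu^+)_\mu$ modulo $Z_{S_\beta}(\mu^+)_\mu$. This quotient is nonzero by Lemma \ref{L:sub}. We normalize $\tau$ so that it sends this image to $1\in k_\beta=Z_{k_\beta}^\vee(\mu)_\mu$. This choice does not involve $\lambda$ or $\gamma$.

\emph{Comparison of the gluing maps.} Assume $\mu^+\le\gamma$. Lift $g\in B_\mu=Y_{[\mu]}$ to $w\in Y_\mu$. By Theorem \ref{T:BMP}, the class of $w$ in $\V Y$ is a section $s$. Its components are $s_\nu=\chi(\iota_\nu w)$, so $s_\mu=g$ and $s_\nu=0$ unless $\nu\ge\mu$. Write
$$\iota_{\mu^+}(w)=a_\ee^{-1}\theta\otimes g'+w',\qquad g'\in(B_{\mu^+})_\q,\quad w'\in M_R(\mu^+)\otimes B_{\mu^+} .$$
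Applying $\chi$ gives $a_\ee s_{\mu^+}\equiv g'$ modulo $a_\ee(B_{\mu^+})_\q$. Applying $\tau$ shows that the gluing map of $\overline Y$ sends $g$ to the class of $g'$. So \eqref{E:eps} agrees with \eqref{E:comb}, and
$$\G\overline Y=\mathcal B(\lambda)|_{\{\mu\le\gamma\}} .$$

\emph{Conclusion.} Take $\gamma$ above every element of $\Theta$. Then $\G P_S(\lambda)$ is a summand of $\G\overline Y$ supported in $\Theta$, hence a summand of $\mathcal B(\lambda)|_\Theta$. It is indecomposable by Proposition \ref{P:ff}, and is nonzero at $\lambda$. As $\mathcal B(\lambda)_\lambda$ has rank one, it is the only such summand. This proves (1).

Part (2) follows from Proposition \ref{P:ff} by reduction modulo $\m$. There are no nonzero morphisms between the $P_S(\mu)$ of different orbits, and these modules are projective generators of $\cat_S$. This gives (3).
\end{proof}

\begin{cor}\label{C:indep}
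Let $(\g,q,\lambda)$ and $(\g',q',\lambda')$ be two triples as above. Let $\phi:\h_\lambda\to\h_{\lambda'}$ be an affine isomorphism with $\phi W_\lambda\phi^{-1}=W_{\lambda'}$. Assume that $\phi$ preserves the positive sides of the hyperplanes and maps the facet of $\lambda$ to that of $\lambda'$. Then $w\lambda\mapsto\phi w\phi^{-1}\lambda'$ is a bijection $\Omega\to\Omega'$. There is an equivalence $\cat_\Omega\simeq\cat'_{\Omega'}$ which matches the modules $P(\mu)$ along this bijection, and the multiplicities $(P(\mu):Z(\nu))$ agree.
\end{cor}
\begin{proof}
The stabilizer of $\lambda$ is that of its facet, so the map is a bijection. Edges, orientations and arrows are described by the hyperplanes and their positive sides, so they are preserved.

Let $A_\lambda\subset A$ be the ring of power series in $\hbar$ and the $h_\beta$ with $\beta\in\Phi_\lambda$. Identify $h_\beta$ with the function $(\,\cdot\,,\beta)$ on $\h_\lambda$, and $\hbar$ with the constant $-1$. Each label then becomes an equation of its hyperplane. So $\phi$ induces an isomorphism $A_\lambda\cong A_{\lambda'}$ which fixes $\hbar$ and matches the labels up to nonzero scalars. These scalars do not change the sheaves. They multiply $\epsilon_{\mu,\beta}$ by a constant which is the same for all $\mathcal B(\nu)$, so they do not change the morphisms either.

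The data $\mathcal B(\nu)$ can be built over $A_\lambda$. The extensions $A_\lambda\subset A$ and $A_\lambda/\hbar\subset S$ are flat and local. They therefore commute with taking sections, minimal free covers and morphism spaces of gluing data. In particular, they change neither the morphism spaces modulo the maximal ideal nor the indecomposability of a datum. Now apply Theorem \ref{T:main}, with sets $\Theta$ large enough for both triples, and note that $(P(\mu):Z(\nu))=\operatorname{rk}\mathcal P(\mu)_\nu$.
\end{proof}

\section{Characters of projective modules}

For alcoves $\alc,\alc'$ of $W_\lambda$, let $p_{\alc',\alc}$ be Lusztig's periodic polynomial \cite{L1}. We use the notation of \cite[\S4]{So}, but with respect to the \emph{negative} roots of $\Phi_\lambda$. Thus $p_{\alc,\alc}=1$, and $p_{\alc',\alc}\neq0$ only if $\alc'$ lies above $\alc$ in the generic order. For $\mu\in\Omega$, let $\alc_\mu$ be the alcove containing the projection of $\mu-\varepsilon\rho$ for small $\varepsilon>0$. It is the lowest alcove whose closure contains the facet of $\mu$.

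Lusztig's formula is the following known statement (\cite{KL,KT}; in this form, \cite[Theorem 1.1(1)]{F2}). Let $q=e^{2\pi\sqrt{-1}/l}$, where $l>3$ is a prime greater than the Coxeter numbers of the simple factors of $\g$. Then
\begin{equation}\label{E:Lus}
[Z(\mu):L(\lambda)]=p_{\alc_\mu,\alc_\lambda}(1)\qquad\text{for }\lambda,\mu\in W_\rho\,\rho .
\end{equation}
It is usually stated for simple $\g$. Both sides are multiplicative in the simple factors.

\begin{theo}\label{T:char}
For every $\g$ and $q$ as in Section 2, and all $\lambda,\mu\in\h^*$,
$$(P(\lambda):Z(\mu))=[Z(\mu):L(\lambda)]=\begin{cases}p_{\alc_\mu,\alc_\lambda}(1)&\text{if }\mu\in W_\lambda\lambda,\\0&\text{otherwise.}\end{cases}$$
In terms of weights, the character of $P(\lambda)$ is therefore
$$\ch P(\lambda)=\prod_{\beta\in\Phi^+}\frac{1-e^{-r_\beta\beta}}{1-e^{-\beta}}\ \sum_{\mu\in W_\lambda\lambda}p_{\alc_\mu,\alc_\lambda}(1)\,e^{\mu-\rho}.$$
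\end{theo}
\begin{proof}
The vanishing outside the orbit is part of Theorem \ref{T:main}. Every affine Weyl group is that of a root system \cite[VI.2.5]{Bo}. So $W_\lambda$, with its positive sides, is affinely isomorphic to a group $W_\rho$ as in \eqref{E:Lus}, whose hyperplanes are $(\,\cdot\,,\beta)\in ld_\beta\Z$. If the facet of $\lambda$ is an alcove, the theorem follows from \eqref{E:Lus} and Corollary \ref{C:indep}.

For the other facets we use a second model. Take $q=e^{\pi\sqrt{-1}/r}$ with $6\mid r$. The group $W$ attached to the integral weights then has hyperplanes $(\,\cdot\,,\beta)\in r\Z$. For suitable $\g$ it is isomorphic to the given $W_\lambda$. If $r$ is sufficiently divisible, every facet contains an integral weight. By Corollary \ref{C:indep}, it suffices to treat integral weights in this model. We do so by the usual translation argument (compare \cite[II.7, II.9.22]{J2}).

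Let $\nu$ be an integral weight in an alcove $\alc$, and $\mu$ an integral weight in its closure. Let $G\subset W$ be the stabilizer of $\mu$. Let $D\in\cat$ be the Weyl module of Lusztig's quantum group with extremal weight $\mu-\nu$. Let $\mathcal T$ be the exact functor $D\otimes-$ followed by projection to $\cat_{W\mu}$.

The weights of $D$ have norm at most $|\mu-\nu|$, while $|w'\mu-w\nu|>|\mu-\nu|$ unless $w'\mu=w\mu$. Hence $\mathcal TZ(w\nu)=Z(w\mu)$ and $\mathcal TZ^\vee(w\nu)=Z^\vee(w\mu)$. So $\mathcal TL(w\nu)$ is the image of a morphism $Z(w\mu)\to Z^\vee(w\mu)$, and is either $L(w\mu)$ or zero. In the first case, say that $w$ \emph{survives}. Then
\begin{equation}\label{E:transl}
[Z(w\mu):L(w'\mu)]=\sum_{u\in G,\ w'u\text{ survives}}[Z(w\nu):L(w'u\nu)].
\end{equation}
In a given coset of $G$, let $y$ be the element with $y\alc=\alc_{y\mu}$. Then $yu\nu>y\nu$ for all $u\in G\setminus\{1\}$. Taking $w=w'=y$ in \eqref{E:transl} shows that $y$ survives. We claim that no other element of $yG$ does.

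Suppose first that $G=\{1,s\}$, so that $ys\nu=\beta\up y\nu$ for some $\beta$. Multiplication by $h_\beta$ embeds the quotient in Lemma \ref{L:sub} in $Z_{k_\beta}(ys\nu)$. So this module has a nonzero vector of degree $y\nu$ killed by all $E_i$. By semicontinuity, so does $Z(ys\nu)$, and $[Z(ys\nu):L(y\nu)]\ge1$. Now \eqref{E:transl} with $w=w'=ys$ shows that $ys$ does not survive. It follows that, for every reflection $s$ in a wall of $\alc$,
\begin{equation}\label{E:wall}
[Z(ws\nu):L(y\nu)]=[Z(w\nu):L(y\nu)]\qquad\text{for all $w$, if }ys\nu>y\nu .
\end{equation}

In general, $G$ is generated by reflections $s$ in walls of $\alc$, and each satisfies $ys\nu>y\nu$. By \eqref{E:wall}, $[Z(w\nu):L(y\nu)]=1$ for all $w\in yG$. Then \eqref{E:transl} with $w'=w$ shows that $w\ne y$ does not survive, as claimed.

Thus $[Z(w\mu):L(y\mu)]=[Z(w\nu):L(y\nu)]=p_{w\alc,\,y\alc}(1)$ for all $w$, by the case already proved. Choosing $w$ in its coset so that $w\alc=\alc_{w\mu}$ gives the formula.
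\end{proof}

The multiplicity matrix is unitriangular, so the theorem also determines every $\ch L(\lambda)$. The characters of the $P(\lambda)$ are linearly independent. Hence it determines the decomposition of $P(\lambda)\otimes X$ from $\ch X$ for any $X\in\cat$, as in \cite[\S8]{CGP}.

\section{Examples and small roots of unity}\label{S:small}

Let $\g=\mathfrak{sl}(2)$, and let $\Omega=\{\lambda_j\}_{j\in\Z}$ be an orbit with $\lambda_{j+1}=\alpha\up\lambda_j$. Then $\mathcal P(\lambda_j)$ has a copy of $S=\C[[h]]$ at each of $\lambda_j$ and $\lambda_{j+1}$, glued by $\epsilon=1$. The algebra $\mathbb A_\Omega$ is generated by its idempotents and the maps
$$a:\mathcal P(\lambda_{j+1})\to\mathcal P(\lambda_j),\qquad b:\mathcal P(\lambda_j)\to\mathcal P(\lambda_{j+1}),$$
which are $1$ and $h$ at $\lambda_{j+1}$. They satisfy $a^2=b^2=0$ and $ab+ba=h$. Setting $h=0$ gives the quiver relations of \cite[\S7]{CGP}.

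Let $\g$ be of type $G_2$ and $q=e^{\pi\sqrt{-1}/r}$, with $r>3$ prime to $3$. Suppose that $\lambda$ pairs to an integer with the long simple root, and to an element of $\frac13+\Z$ with the short one. Then $\Phi_\lambda$ consists of the long roots. So $\cat_\Omega$ is equivalent to a summand of the category for $\mathfrak{sl}(3)$, although $\Phi_\lambda$ is not the root system of a Levi subalgebra.

If the facet of $\lambda$ is an alcove, Corollary \ref{C:indep} identifies $\cat_\Omega$ with a principal block at large odd order. The algebra $\mathbb A_\Omega\otimes_S\C$ is then Koszul by \cite[\S18]{AJS}. We do not prove Koszulity for the other facets.

Finally, consider the hypothesis $r>d_\beta$. The defining relations of $\Ub$ require $q^{2d_\beta}\neq1$ for all $\beta$. For simple $\g$ this leaves only one further case, namely $G_2$ with $q^2=-1$. There the root vectors are not defined, and one takes $u^\pm$ to be the Nichols algebras of the matrix $(q^{(\alpha_i,\alpha_j)})$. This matrix is also that of $\mathfrak{sl}(3)$ at $q^{-1}$. So the weight modules in each class modulo $Q$ are described by the results above for $\mathfrak{sl}(3)$.

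\end{document}
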